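\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\MinS}{{\rm MinS}}
\newcommand{\MinJ}{{\rm MinJ}}

\begin{document}
\title{The Exact Jump Metric of Trees and Optimal Fragmentation Bounds for Data Deduplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deduplication saves space by storing shared data chunks only once, at the price of scattering each file over the store. Li, Sima, Shomorony and Milenkovic modeled files as paths in a graph and measured this scattering by the \emph{jump metric} and the \emph{stretch metric}. For trees they gave a $4$-approximation of the jump metric, and they conjectured that exact computation is not NP-hard. We make three contributions. First, we prove a min--max formula for the jump metric of every tree and construct an optimal store in linear time, which settles the conjecture. Second, we show that a Hamiltonian path with $k$ additional edges has bandwidth at most $k+1$. This improves the bound $\lfloor(9k+1)/5\rfloor$, is attained for every $k$, and determines the worst-case stretch for every file length. Third, we find the optimal bounds on the gain of coding over repetition with one redundant chunk: a factor of $3/2$ for the stretch metric and an additive $1$ for the jump metric. The first two results rest on the Borsuk--Ulam theorem.
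\end{abstract}

\section{Introduction}
A deduplication system cuts files into chunks, discards repeated chunks, and writes the rest in a linear order. Since one chunk may serve many files, no order can keep every file contiguous in general. A reader must then either visit several locations or scan a long window that contains unwanted data.

Li, Sima, Shomorony and Milenkovic~\cite{LSSM} introduced a graph model for this problem. The vertices are chunks and the files are simple paths. The jump metric counts the separate runs needed to read a file, and the stretch metric compares the length of a single window with the length of the file. They studied the jump metric on trees and the stretch metric on Hamiltonian paths with few additional edges, and they asked how much one redundant coded chunk can help. In each case a gap remained between the upper and lower bounds. We know of no later work that narrows these gaps, and we close them here.

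Our main result concerns trees. The algorithm of~\cite{LSSM} partitions a rooted tree into descending paths and is shown to be within a factor of $4$ of the optimum. We store Y-shaped pieces instead of paths and prove that the resulting store is exactly optimal. The difficulty lies in the lower bound, because a store may place any two vertices side by side, however far apart they are in the tree. We handle all stores at once by a topological argument. It marks some vertices with signs that alternate along the store, in such a way that some file contains many positive vertices and no negative one.

The work closest to this argument is on fair splittings of paths into independent sets~\cite{AM,BCFPS}. Section~\ref{sec:related} explains what we take from it and from other sources.

Section~\ref{sec:formulation} gives the definitions and Section~\ref{sec:summary} lists the results. Sections~\ref{sec:stretch} and~\ref{sec:jump} treat the stretch and jump metrics, and can be read independently. Open problems appear in Section~\ref{sec:future}.

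\section{Problem Formulation}\label{sec:formulation}
We use the model of~\cite{LSSM}, and write $[n]=\{1,\ldots,n\}$.

\underline{File model.} The chunks $x_1,\ldots,x_n$ are bit strings of equal length, identified with the vertices of a graph $G$. A file is a simple path $p$ with $\ell(p)\le t$ vertices; single vertices are files too. A \emph{sparse Hamiltonian graph} consists of the path $x_1x_2\cdots x_n$ and $k=o(n)$ further edges, called \emph{arcs}. The ends of an arc are its \emph{feet}, and no two arcs share a foot.

\underline{Storage model.} A store $s$ is a sequence of $m\ge n$ entries from which all chunks can be recovered. In an \emph{uncoded} store each entry is a chunk. In a \emph{coded} store each entry is a bitwise XOR of chunks. A \emph{window} is an interval of positions, and the \emph{runs} of a set of positions are the maximal windows it contains.

\underline{Fragmentation metrics.} Let $\MinS(s,p)$ be the length of the shortest window from which $p$ can be recovered, divided by $\ell(p)$. Let $\MinJ(s,p)$ be the least number of runs in a set of $\ell(p)$ positions from which $p$ can be recovered. When $s$ is a permutation of the chunks, this is just the number of runs that $p$ occupies. The two metrics are
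\begin{align*}
S_t(G,m)&=\min_s\max_p\MinS(s,p),\\
J_t(G,m)&=\min_s\max_p\MinJ(s,p),
\end{align*}
where $s$ has length $m$. The superscripts $u$ and $c$ indicate that $s$ ranges over uncoded and coded stores, respectively. The \emph{bandwidth} $B(G)$ is the minimum, over permutations of the chunks, of the largest distance between the two ends of an edge.

\section{Summary of Results}\label{sec:summary}
For the jump metric we prove the following.
\begin{enumerate}
\item Theorem~\ref{thm:main}, our main result, states that every tree $T$ satisfies
\[
J^u_n(T,n)=\max\{2\mu_3(T),\,2\mu_5(T)+1\}.
\]
Here $\mu_q(T)$ is the largest rank reached by $q$ disjoint branches of $T$ (Definition~\ref{def:rank}). An optimal store is found in time $O(n)$. This replaces the $4$-approximation of~\cite[Thm.~6.1]{LSSM} and proves the conjecture in~\cite[Sec.~VI-A]{LSSM}, in the sense that the problem is in P.
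\item Theorem~\ref{thm:jumpgain} shows that, with one redundant chunk, coding saves at most one jump. The bound in~\cite[Thm.~6.4]{LSSM} is two.
\end{enumerate}
For the stretch metric we prove the following.
\begin{enumerate}
\item Theorem~\ref{thm:band} shows that the largest bandwidth of a sparse Hamiltonian graph with $k$ arcs is exactly $k+1$, and that the largest stretch metric is exactly $k+1-k/t$. The bandwidth bound in~\cite[Thm.~5.1]{LSSM} is $\lfloor(9k+1)/5\rfloor$.
\item Theorem~\ref{thm:gain} shows that, with one redundant chunk, coding improves the stretch by a factor of at most $3/2$. The bound in~\cite[Prop.~5.2]{LSSM} is $2$.
\end{enumerate}
Both coding bounds match examples given in~\cite{LSSM}.

\section{The Stretch Metric: Results}\label{sec:stretch}
Throughout this section $t\ge2$.

\subsection{Deduplication without Redundancy}
We begin with the extremal graphs. They are obtained by adding two tails to the long-arc graph of~\cite[Ex.~5.3]{LSSM}, and the diameter argument is the one used there.

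\begin{example}\label{ex:tails}
Fix $k\ge1$ and $t$. Let $n=(2k+2)D+k$ for a large integer $D$, and take the arcs $x_{D+i}\,x_{D+k+2iD}$, $i\in[k]$. Every vertex is within distance $D$ of a foot, and any two feet are within distance $k+1$. So the diameter is at most $\Delta=2D+k+1$.

In any permutation of the chunks, join the first and last entries by a shortest path in $G$. Cut this path into at most $\lceil\Delta/(t-1)\rceil$ subpaths with at most $t-1$ edges each. The ends of one subpath are stored at distance at least $(n-1)/\lceil\Delta/(t-1)\rceil$, a quantity that tends to $(t-1)(k+1)$ as $D\to\infty$. Distances are integers, so for large $D$ this distance is at least $(t-1)(k+1)$. Hence
\[
S^u_t(G,n)\ge\frac{1+(t-1)(k+1)}{t}=k+1-\frac kt .
\]
The case $t=2$ shows that $B(G)\ge k+1$.
\end{example}

For the upper bound we use the line folding of~\cite{LSSM}, but we allow the line to be folded at arbitrary real points. A \emph{real folding} of $G$ is a continuous piecewise linear function $h:[1,n]\to\mathbb R$ with slopes $\pm1$, such that $h(a)=h(b)$ for every arc $x_ax_b$. Its \emph{pieces} are the maximal closed intervals on which it is linear. The next lemma extends~\cite[Lemma~5.2]{LSSM} to this setting.

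\begin{lemma}\label{lem:fold}
If $G$ has a real folding with $L$ pieces, then $B(G)\le L$.
\end{lemma}
\begin{IEEEproof}
Let $I_1,\ldots,I_L$ be the pieces from left to right. For $u\in[n]$, let $j(u)$ be the least index with $u\in I_{j(u)}$. If $w\ne w'$ and $j(w)=j(w')$, then $|h(w)-h(w')|=|w-w'|\ge1$. In particular the pairs $(h(u),j(u))$ are distinct. Store the chunks in the lexicographic order $\prec$ of these pairs.

Let $x_ux_v$ be an edge with $u\prec v$, so that $0\le h(v)-h(u)\le1$. It suffices to show that $j$ is injective on $\{w:u\prec w\preceq v\}$. Suppose that $w\prec w'$ belong to this set and $j(w)=j(w')$. Then $h(w')-h(w)\ge1$, which forces
\begin{gather*}
h(w)=h(u),\qquad h(w')=h(v)=h(u)+1,\\
j(u)<j(w)=j(w')\le j(v).
\end{gather*}
Thus the edge is not an arc, and $v=u+1$ because $j$ is nondecreasing. The function $h$ has slope $+1$ throughout $[u,v]$, so $[u,v]\subseteq I_{j(v)}$. Only consecutive pieces meet, so $j(u)\ge j(v)-1$ and therefore $j(w)=j(v)$. Now $u$ and $w$ lie in the same piece and $h(u)=h(w)$. This gives $w=u$, a contradiction.
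\end{IEEEproof}

\begin{theorem}\label{thm:band}
Let $G$ consist of a Hamiltonian path and $k$ arcs, which may share feet. Then
\[
B(G)\le k+1,\qquad S^u_t(G,n)\le k+1-\frac kt .
\]
For all $k\ge1$ and $t\ge2$, both bounds are attained by arbitrarily large sparse Hamiltonian graphs.
\end{theorem}
\begin{IEEEproof}
The Hobby--Rice theorem~\cite{HR} states that for any $k$ integrable functions $f_1,\ldots,f_k$ on an interval, there is a step function $\sigma$ with values $\pm1$ and at most $k$ sign changes such that $\int\sigma f_i=0$ for all $i$. Apply it on $[1,n]$ to the indicator functions of the intervals $[a,b]$, one for each arc $x_ax_b$ with $a<b$. Then $h(u)=\int_1^u\sigma$ is a real folding with at most $k+1$ pieces, and Lemma~\ref{lem:fold} gives $B(G)\le k+1$.

In the resulting store, a file of length $\ell\le t$ lies in a window of length $1+(\ell-1)(k+1)$. Its stretch is at most $k+1-k/\ell\le k+1-k/t$. Example~\ref{ex:tails} gives equality in both bounds.
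\end{IEEEproof}

\begin{remark}
The store can be found in time $2^{O(k)}n^{O(1)}$. The feet cut $[1,n]$ into at most $2k+1$ intervals. Once the number of breakpoints in each interval is fixed, their locations are the solutions of a linear program. We do not obtain a running time polynomial in $k$.
\end{remark}

\subsection{Coding Versus Repetition}
We rely on the following normal form.

\begin{lemma}[{\cite[Thm.~5.4]{LSSM}}]\label{lem:chain}
For every $G$ and $t$, the value $S^c_t(G,n+1)$ is attained by a store of the following form. There are distinct chunks $z_1,\ldots,z_N$ and positions $q_0<\cdots<q_N$ that hold
\[
z_1,\ z_1\oplus z_2,\ \ldots,\ z_{N-1}\oplus z_N,\ z_N .
\]
Every other chunk is stored once, uncoded.
\end{lemma}

We call $q_0,\ldots,q_N$ the \emph{chain positions} and the entries at all other positions \emph{plain}. The only linear dependency in this store is that the chain entries sum to zero. Hence a window recovers $z_i$ if and only if it contains $[q_0,q_{i-1}]$ or $[q_i,q_N]$, and it recovers a plain chunk if and only if it contains that chunk.

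\begin{theorem}\label{thm:gain}
For every $G$ and $t$,
\[
S^u_t(G,n+1)\le\tfrac32\,S^c_t(G,n+1).
\]
The constant $3/2$ cannot be lowered.
\end{theorem}
\begin{IEEEproof}
The ratio tends to $3/2$ for the graphs of~\cite[Ex.~5.4]{LSSM}, so only the inequality needs proof. Let $s$ be as in Lemma~\ref{lem:chain}, and put $\gamma=S^c_t(G,n+1)$ and $g=\lfloor\gamma\rfloor\ge1$. The plain entries between $q_{i-1}$ and $q_i$ form \emph{gap} $i$. A gap is \emph{long} if it has more than $2g$ entries. A window \emph{crosses} gap $i$ if it contains both $q_{i-1}$ and $q_i$. A window that crosses a long gap has length at least $2g+3>2\gamma$.

Form an uncoded store $s'$ by erasing the chain entries and inserting each $z_i$ into gap $i$:
\begin{itemize}
\item in the middle, if the gap is not long;
\item at both ends, if it is the last long gap;
\item after the first $g$ entries, if it is any other long gap.
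\end{itemize}
If no chunk was repeated, append any chunk to reach length $n+1$.

Single chunks have stretch $1$ in $s'$. Let $p$ be a file of length $\ell\ge2$, recovered in $s$ from a window $I$ with $|I|\le\gamma\ell$. Let $I'$ be the smallest window of $s'$ that contains the plain entries of $I$ and every $z_i\in p$. For the chunk inserted twice, use its left copy if $q_0\in I$ and its right copy otherwise. Set $\delta=1$ if $I$ crosses a long gap and $\delta=0$ otherwise. The window $I'$ contains both copies only if $\delta=1$. We claim that
\begin{equation}\label{eq:window}
|I'|\le|I|+g+\delta .
\end{equation}
Let $c$ be the number of chain positions in $I$, so that $I$ has $|I|-c$ plain entries.

\emph{Case 1: $q_0,q_N\notin I$.} Then $p$ contains no $z_i$, and $I'$ has no plain entries beyond those of $I$. Its inserted chunks come from at most $c+1$ gaps, so $|I'|\le|I|+1+\delta$.

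\emph{Case 2: $q_0\in I$.} The inserted chunks of $I'$ come from gaps with index at most $c$. Any plain entry of $I'$ outside $I$ lies in gap $c$, to the left of the chosen copy of $z_c$. There are at most $g$ such entries.

\emph{Case 3: $q_0\notin I$ and $q_N\in I$.} Put $i=N-c+1$, so that $q_{i-1}<\min I\le q_i$. The inserted chunks of $I'$ come from the $c$ gaps $i,\ldots,N$. Plain entries of $I'$ outside $I$ exist only if $z_i\in p$, and they lie in gap $i$, between the chosen copy of $z_i$ and the start of $I$. There are at most $g$ of them, unless perhaps gap $i$ is long and a later gap is long too.

In that situation let $v$ be a neighbor of $z_i$ on $p$. The file $z_iv$ is recovered in $s$ from a window of length at most $2\gamma$, which crosses no long gap. That window must therefore contain $[q_0,q_{i-1}]$ and miss $q_i$. So either $v=z_{i'}$ with $i'<i$, or $v$ is plain and has position at most $q_{i-1}+2\gamma-1$. Since $I$ recovers $v$, the first option is impossible, and $\min I\le q_{i-1}+2\gamma-1$. The entries in question have positions strictly between $q_{i-1}+g$ and $\min I$, so there are at most $\max\{0,2\gamma-2-g\}<g$ of them. This proves~\eqref{eq:window}.

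If $\delta=0$, then $g+\delta\le\gamma\le\gamma\ell/2$. If $\delta=1$, then $g+\delta<|I|/2\le\gamma\ell/2$. In both cases $|I'|\le\frac32\gamma\ell$.
\end{IEEEproof}

\section{The Jump Metric: Results}\label{sec:jump}

\subsection{Deduplication without Redundancy}
Let $T$ be a tree on $n$ vertices. As in~\cite{LSSM}, every path of $T$ is a file, and we abbreviate $J(T)=J^u_n(T,n)$. All stores in this subsection are permutations. For a rooted tree $R$, let $R_v$ consist of $v$ and its descendants. We call $R_v$ a \emph{descendant subtree}.

\begin{definition}\label{def:rank}
Every rooted tree has \emph{rank} at least $1$. A rooted tree has rank at least $j+1$ if it has three pairwise disjoint descendant subtrees of rank at least $j$. Its rank $\rho(R)$ is the largest value obtained in this way.

A \emph{branch} of $T$ is a component of $T-e$ for some edge $e$, rooted at its end of $e$. Let $\mu_q(T)$ be the largest $j$ such that $T$ has $q$ pairwise disjoint branches of rank at least $j$. If $T$ does not have $q$ disjoint branches, let $\mu_q(T)=0$.
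\end{definition}

Note that $\rho(R_v)\le\rho(R)$ and that $\mu_5\le\mu_3$.

\begin{theorem}\label{thm:main}
For every tree $T$,
\begin{align*}
J(T)&=\max\{2\mu_3(T),\,2\mu_5(T)+1\}\\
&=\min\{2\mu_3(T)+1,\,2\mu_5(T)+2\}.
\end{align*}
The value $J(T)$ and a store attaining it can be computed in time $O(n)$.
\end{theorem}

\begin{example}
A caterpillar is a tree whose vertices of degree at least $3$ lie on one path. It has $\mu_3\le1$, so its jump metric is $1$ if it is a path, $2$ if it has three or four leaves, and $3$ otherwise. The complete ternary tree with $H\ge2$ levels has $\mu_3=H-1$ and $\mu_5=H-2$, so its jump metric is $2H-2$.
\end{example}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} below shows that $J(T)$ is at most the minimum. Theorem~\ref{thm:lower}, together with $J(T)\ge1$, shows that it is at least the maximum. If $\mu_5=\mu_3$, both expressions equal $2\mu_3+1$. If $\mu_5<\mu_3$, then $2\mu_5+2\le2\mu_3$, so the minimum does not exceed the maximum. The algorithm is given after the two theorems.
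\end{IEEEproof}

\subsubsection{The upper bound}
We first store a single branch.

\begin{lemma}\label{lem:Y}
A rooted tree $R$ of rank at most $j$ has a store in which every path starting at the root occupies at most $j$ runs, and every path occupies at most $2j$ runs.
\end{lemma}
\begin{IEEEproof}
We use induction on the rank, and may assume $\rho(R)=j$. The set $Y=\{v:\rho(R_v)=j\}$ is closed under taking ancestors. It has at most two lowest vertices, since three would give $\rho(R)>j$. So $Y$ consists of a \emph{stem} that descends from the root and two possibly empty \emph{arms} that descend from the bottom of the stem.

Write the first arm from bottom to top, then the stem from top to bottom, then the second arm from top to bottom. Each component of $R-Y$ is a descendant subtree of rank at most $j-1$ (there is none if $j=1$). Append the stores of these components given by induction.

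A path from the root meets $Y$ in an initial part of the stem, or in the whole stem and an initial part of one arm. Either set is one run. The rest of the path starts at the root of one component, so the total is at most $1+(j-1)$.

The set $Y$ is the union of two paths that are each stored in order: the first arm, and the stem followed by the second arm. So any path meets $Y$ in at most two runs. A path that meets $Y$ enters at most two components, each at its root, and occupies at most $2+2(j-1)$ runs. A path that avoids $Y$ lies in one component.
\end{IEEEproof}

Next we find a central subtree by \emph{pruning at level $j\ge0$}. Start with $K=T$. For a leaf $v$ of $K$, let $A(v)$ be the branch of $T$ rooted at $v$ that is cut off by the unique edge of $K$ at $v$. As long as $K$ has at least two vertices and a leaf $v$ with $\rho(A(v))\le j$, delete $v$ from $K$. Call the result $K_j$. It has two properties.
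\begin{enumerate}
\item[\textbf{P1}] Every component of $T-K_j$ is a branch of rank at most $j$.
\item[\textbf{P2}] If $K_j$ has $q\ge2$ leaves, then $\mu_q(T)>j$.
\end{enumerate}
Property \textbf{P1} holds because each deletion creates the component $A(v)$, which absorbs the components attached to $v$. Property \textbf{P2} holds because the branches $A(v)$ of the remaining leaves are disjoint and have rank greater than $j$.

\begin{theorem}\label{thm:upper}
If $K_j$ is a path, then $J(T)\le2j+1$. If $K_j$ has at most four leaves, then $J(T)\le2j+2$. In particular,
\[
J(T)\le\min\{2\mu_3(T)+1,\,2\mu_5(T)+2\}.
\]
\end{theorem}
\begin{IEEEproof}
If $K_j$ is a path, write it in order, so that each of its paths is one run. If it has three or four leaves, it is a path with one or two further paths (hairs) attached, and we use the two-hair layout of~\cite[Sec.~VI-A]{LSSM}. Write the main path in order, then the first hair from tip to base, then the second hair from base to tip. A path that meets both hairs contains both bases. So every path of $K_j$ has at most one run in the hairs and at most one in the main path.

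Append the store of Lemma~\ref{lem:Y} for each component of $T-K_j$. By \textbf{P1}, a file inside one component occupies at most $2j$ runs. Any other file meets $K_j$ in a path and enters at most two components at their roots, which adds at most $2j$ runs. Finally, \textbf{P2} shows that $K_{\mu_3}$ is a path and that $K_{\mu_5}$ has at most four leaves.
\end{IEEEproof}

\subsubsection{The lower bound}
We use the Borsuk--Ulam theorem in the following form~\cite{Mat}: a continuous odd map from the unit sphere of $\mathbb R^{M+1}$ to $\mathbb R^M$ has a zero.

\begin{theorem}\label{thm:lower}
Let $\nu\in\{1,2\}$ and $q=2\nu+1$. Suppose that $T$ has $q$ pairwise disjoint branches of rank at least $j\ge1$. Then in every store some path occupies at least $2j+\nu-1$ runs.
\end{theorem}
\begin{IEEEproof}
Fix a store and let $\pi(v)$ be the position of $v$. Let $A_1,\ldots,A_q$ be the branches and $r_1,\ldots,r_q$ their roots. Below, ``root'' always refers to one of these $q$ vertices.

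\textbf{Step 1: The center.} Let $T_0$ be the smallest subtree of $T$ that contains the roots. It meets $A_i$ only in $r_i$, and its leaves are exactly the roots. Orient each edge of $T_0$ toward the side with more roots, and let $z$ be a sink. Every component of $T_0-z$ contains at most $\nu$ roots. In particular $z$ is not a root.

When $q=5$, call a pair of roots $\{r,r'\}$ in the same component of $T_0-z$ a \emph{cherry}. Its \emph{fork} $b$ is the last common vertex of the paths from $z$ to $r$ and to $r'$. The fork is neither $z$ nor a root. Distinct cherries are disjoint and have distinct forks. When $q=3$ there are no cherries.

\textbf{Step 2: The triples.} Give each root level $j$. Whenever a vertex $v\in A_i$ has level $\lambda\ge2$, choose three descendants of $v$ whose descendant subtrees in $A_i$ are pairwise disjoint and have rank at least $\lambda-1$. These form the \emph{triple of $v$} and receive level $\lambda-1$. Definition~\ref{def:rank} guarantees that the choice is always possible. The triples are disjoint from each other and from $T_0$. The path from $v$ to a member of its triple has no interior vertex that belongs to a triple.

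Let $N$ be the number of triples. Let $W$ consist of $z$, the roots and the members of the triples, so that $|W|=1+q+3N$. Put $D=q+2N-1$.

\textbf{Step 3: An odd map.} Regard $y\in\mathbb R^W$ as a vector indexed by all vertices of $T$, equal to zero outside $W$. For a cherry $\{r,r'\}$ with fork $b$, define
\begin{align*}
\tau_b(y)={}&\max\{0,\min(y_z,y_r,y_{r'})\}\\
&+\min\{0,\max(y_z,y_r,y_{r'})\}.
\end{align*}
If $y_z,y_r,y_{r'}$ are all positive or all negative, this is the one of least absolute value. Otherwise it is zero. With $e_v$ denoting the unit vectors, set
\[
\tilde y=y+\sum_{\text{cherries}}\tau_b(y)\,(e_b-e_z-e_r-e_{r'}).
\]
The map $y\mapsto\tilde y$ is continuous and odd. So are the following functions of $y$:
\begin{enumerate}
\item[(a)] the median of $y$ on each of the $N$ triples;
\item[(b)] the median of $y$ on the $q$ roots;
\item[(c)] the moments $\sum_v\tilde y_v\,\pi(v)^d$ for $d=0,\ldots,D-1$.
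\end{enumerate}
There are $N+1+D=|W|-1$ functions in this list. By the Borsuk--Ulam theorem they have a common zero $y\ne0$, which we now fix.

\textbf{Step 4: The signs alternate.} By (a), each triple has at most one positive and at most one negative entry. By (b), at most $\nu$ roots are positive and at most $\nu$ are negative. At most one cherry has $\tau_b(y)\ne0$, since two would give four roots with the sign of $y_z$. If such a cherry exists, passing from $y$ to $\tilde y$ makes the entry at $b$ nonzero, turns at least one of the entries at $z,r,r'$ into zero, and reverses no sign. Therefore $\tilde y\ne0$ and
\begin{equation}\label{eq:support}
|\operatorname{supp}\tilde y|\le|\operatorname{supp}y|\le1+2\nu+2N=D+1 .
\end{equation}

Read the nonzero entries of $\tilde y$ in the order of the store. If they changed sign at most $D-1$ times, some polynomial $f$ of degree at most $D-1$ would satisfy $\tilde y_vf(\pi(v))>0$ on the whole support. This contradicts (c). So there are at least $D$ sign changes. It follows that \emph{the nonzero entries of $\tilde y$ alternate in sign along the store}, and that equality holds throughout~\eqref{eq:support}.

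Equality has the following consequences. We have $y_z\ne0$, and after replacing $y$ by $-y$ if necessary, $y_z>0$. Each triple has exactly one positive entry. Under $y$, exactly $\nu$ roots are positive, exactly $\nu$ are negative, and one root $r^*$ is zero. If $\tau_b(y)\ne0$, then $\tilde y_b>0$ and exactly two of $\tilde y_z,\tilde y_r,\tilde y_{r'}$ are positive. The only vertices of $T_0$ at which $\tilde y$ is negative are the $\nu$ roots at which $y$ is negative.

\textbf{Step 5: The file.} We find a path $Q$ of $T_0$ that joins two roots with $y\ge0$ and contains $\nu+1$ positive entries of $\tilde y$.
\begin{itemize}
\item If $q=3$, join the positive root to $r^*$. This path contains $z$, and $\tilde y=y$.
\item If $q=5$ and the two positive roots do not form a cherry, join them. This path contains $z$, and again $\tilde y=y$.
\item If the positive roots form a cherry $\{r,r'\}$ with fork $b$, then $\tilde y_b>0$. When $\tilde y_r$ and $\tilde y_{r'}$ are both positive, join $r$ to $r'$; this path contains $b$. Otherwise $\tilde y_z$ and, say, $\tilde y_r$ are positive. Join $r$ to $r^*$; this path contains both $b$ and $z$.
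\end{itemize}
The roots are leaves of $T_0$, so $Q$ contains no root other than its ends. Hence it contains no negative entry.

Extend $Q$ at each end into the corresponding branch. From a vertex of level $\lambda\ge2$, descend to the positive member of its triple, and continue until level $1$ is reached. Each extension adds $j-1$ positive entries and no negative entry. The resulting path $p$ has at least $\nu+1+2(j-1)$ positive entries and no negative one.

Between any two positive entries, the store has a negative entry, which is not on $p$. So the positive vertices of $p$ lie in distinct runs, and $\MinJ(s,p)\ge2j+\nu-1$.
\end{IEEEproof}

\subsubsection{The algorithm}
The following three steps complete the proof of Theorem~\ref{thm:main}.

\emph{Ranks.} Label each branch by $(\rho,\kappa)$, where $\rho$ is its rank and $\kappa\in\{1,2\}$ is the largest number of disjoint descendant subtrees of rank $\rho$. A single vertex has label $(1,1)$. For a larger branch, let $\rho^*$ be the largest rank among the subtrees of the children of its root, and let $\kappa^*$ be the sum of $\kappa$ over the subtrees attaining it. By Definition~\ref{def:rank}, the label is $(\rho^*,\kappa^*)$ if $\kappa^*\le2$, and $(\rho^*+1,1)$ otherwise. The pair $(\rho^*,\kappa^*)$ is an associative and commutative aggregate of the children's labels. So one upward and one downward pass, with prefix and suffix aggregates at each vertex, label all $2(n-1)$ branches in time $O(n)$.

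\emph{The value $\mu_3$.} By Step~1 above, any three disjoint branches lie in three different components of $T-z$ for some vertex $z$. These components are branches of at least the same ranks. Hence $\mu_3$ is the maximum, over vertices $z$ of degree at least $3$, of the third largest rank among the components of $T-z$. It is $0$ if $T$ is a path.

\emph{The store.} Suppose that $\mu_3\ge1$ and $K_{\mu_3-1}$ has at most four leaves. Then the store of Theorem~\ref{thm:upper} built on $K_{\mu_3-1}$ uses at most $2\mu_3$ runs, which is optimal. In every other case $\mu_5=\mu_3$ by \textbf{P2}, and the store built on the path $K_{\mu_3}$ attains the optimum $2\mu_3+1$. With the ranks known, pruning and the layout of Lemma~\ref{lem:Y} take time $O(n)$.

The formula also identifies the smallest trees with a given jump metric.

\begin{corollary}
Let $j\ge1$. The least number of vertices in a tree with $J(T)\ge2j$ is $(3^{j+1}-1)/2$. The least number in a tree with $J(T)\ge2j+1$ is $(5\cdot3^j-3)/2$. Hence the largest jump metric of a tree on $n$ vertices is $2\log_3n+O(1)$.
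\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:main}, the two conditions are equivalent to $\mu_3\ge j$ and $\mu_5\ge j$. A branch of rank at least $j$ has at least $(3^j-1)/2$ vertices, and the center $z$ lies outside the chosen branches. Equality is attained by joining three or five complete ternary trees with $j$ levels to a new vertex.
\end{IEEEproof}

\subsection{Coding Versus Repetition}
The next proof sharpens the deletion argument of~\cite[Thm.~6.4]{LSSM}.

\begin{theorem}\label{thm:jumpgain}
For every $G$ and $t$,
\[
J^u_t(G,n+1)\le J^u_t(G,n)\le J^c_t(G,n+1)+1 .
\]
\end{theorem}
\begin{IEEEproof}
The first inequality follows by appending a repeated chunk. For the second, take an optimal coded store of length $n+1$. Each single chunk is a file and must be recovered from one entry. So the store consists of the $n$ chunks and one extra entry. Delete the extra entry.

Suppose that a file $p$ was read from a set $X$ of $\ell(p)$ positions. By a dimension count, the entries of $X$ span the same space as the chunks of $p$. So the entries of $X$ that survive the deletion are chunks of $p$, and at most one chunk of $p$ is missing from them. They occupy no more runs than $X$ did, because the two neighbors of the deleted entry become adjacent. The missing chunk adds at most one run.
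\end{IEEEproof}

The tree of~\cite[Ex.~6.1]{LSSM} has $J^u_n(T,n+1)\ge J^c_n(T,n+1)+1$, so the additive term is optimal.

\section{Related Works}\label{sec:related}
The model, line folding, the two-hair layout, the normal form in Lemma~\ref{lem:chain} and the extremal coding examples are all due to~\cite{LSSM}.

\emph{Path decompositions.} Storing a tree as a union of paths goes back to the heavy path decomposition of Sleator and Tarjan~\cite{ST}. Crespelle and Gambette~\cite{CG} used path partitions and a Strahler-type rank to bound the contiguity of cographs, which also counts runs in a linear order. Our rank is a ternary analogue of the Strahler number. The condition on three branches and the use of a central path resemble the characterization of the pathwidth of trees~\cite{EST}, although the parameters differ. For arbitrary families of sets, deciding whether two runs suffice is NP-complete~\cite{GGKS}.

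\emph{Fair splittings.} Alishahi and Meunier~\cite{AM} proved that a path with colored vertices has two disjoint independent sets that split every color class almost evenly. Black, Cetin, Frick, Pacun and Setiabrata~\cite{BCFPS} obtained such splittings from the moment curve, using Sarkaria's generalization of the van Kampen--Flores theorem~\cite{Sar} and the constraint method of~\cite{BFZ}. Conditions (a)--(c) in the proof of Theorem~\ref{thm:lower} are an analytic form of their argument. What we add is the reduction from the rank of a tree to disjoint triples, and the correction $y\mapsto\tilde y$. The correction subdivides the triangle $zrr'$ at the fork $b$. It is needed because $z$, $r$ and $r'$ do not lie on a common path of $T$.

\emph{Folding.} Chudnovsky, Lokshtanov and Nevo~\cite{CLN} also fold paths to control the effect of a few additional edges on bandwidth, in a more general setting and without aiming at sharp constants. Computing a real folding with $k+1$ pieces is the consensus-halving problem for single-block valuations. Algorithms for that problem in restricted regimes appear in~\cite{FHSZ}.

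\section{Future Work}\label{sec:future}
The following questions are not answered here.
\begin{enumerate}
\item \emph{Short files on trees.} Theorem~\ref{thm:main} applies when every path is a file. We do not know the complexity of computing $J^u_t(T,n)$ for general $t$.
\item \emph{Efficient folding.} Can a store of bandwidth $k+1$ be found in time polynomial in both $n$ and $k$?
\item \emph{More redundancy.} The trade-off curves and the optimal coding gains remain unknown for $m\ge n+2$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{LSSM} Y.-H. Li, J. Sima, I. Shomorony, and O. Milenkovic, ``Reducing data fragmentation in data deduplication systems via partial repetition and coding,'' arXiv:2411.01407, 2024.
\bibitem{AM} M. Alishahi and F. Meunier, ``Fair splitting of colored paths,'' \emph{Electron. J. Combin.}, vol.~24, no.~3, 2017.
\bibitem{BCFPS} A. Black, U. Cetin, F. Frick, A. Pacun, and L. Setiabrata, ``Fair splittings by independent sets in sparse graphs,'' arXiv:1809.03268, 2018.
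\bibitem{HR} C. R. Hobby and J. R. Rice, ``A moment problem in $L_1$ approximation,'' \emph{Proc. Amer. Math. Soc.}, vol.~16, pp.~665--670, 1965.
\bibitem{Mat} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.
\bibitem{ST} D. D. Sleator and R. E. Tarjan, ``A data structure for dynamic trees,'' \emph{J. Comput. Syst. Sci.}, vol.~26, pp.~362--391, 1983.
\bibitem{CG} C. Crespelle and P. Gambette, ``(Nearly-)tight bounds on the contiguity and linearity of cographs,'' \emph{Theoret. Comput. Sci.}, vol.~522, pp.~1--12, 2014.
\bibitem{EST} J. A. Ellis, I. H. Sudborough, and J. S. Turner, ``The vertex separation and search number of a graph,'' \emph{Inform. and Comput.}, vol.~113, pp.~50--79, 1994.
\bibitem{GGKS} P. W. Goldberg, M. C. Golumbic, H. Kaplan, and R. Shamir, ``Four strikes against physical mapping of DNA,'' \emph{J. Comput. Biol.}, vol.~2, pp.~139--152, 1995.
\bibitem{Sar} K. S. Sarkaria, ``A generalized van Kampen--Flores theorem,'' \emph{Proc. Amer. Math. Soc.}, vol.~111, pp.~559--565, 1991.
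\bibitem{BFZ} P. V. M. Blagojevi\'c, F. Frick, and G. M. Ziegler, ``Tverberg plus constraints,'' \emph{Bull. Lond. Math. Soc.}, vol.~46, pp.~953--967, 2014.
\bibitem{CLN} M. Chudnovsky, D. Lokshtanov, and E. Nevo, ``Forbidden subgraphs of graphs with low bandwidth,'' arXiv:2609.01949, 2026.
\bibitem{FHSZ} A. Filos-Ratsikas, A. Hollender, K. Sotiraki, and M. Zampetakis, ``Consensus-halving: Does it ever get easier?'' arXiv:2002.11437, 2020.
\end{thebibliography}
\end{document}
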